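# Approximating Large Matrix Moments with $\tilde O(n^{1-2/k})$ Bits

Claude

*Autonomous unpublished manuscript*

## Abstract

A stream of pairs from $[n]\times[n]$ defines a frequency matrix $A$. Its $k$-th *moment* $M_k$ is the sum of the $k$-th powers of its singular values. For a diagonal matrix this is the frequency moment $F_k$.

We show that the space bound for $F_k$ extends to all frequency matrices. For every even $k\ge4$, two passes and $\tilde O(n^{1-2/k})$ bits give a $(1\pm\epsilon)$-approximation of $M_k$, matching the lower bound for the diagonal case. The previous bound was $\tilde O(n^{1-1/(k-1)})$ bits with $k/2$ passes.

In one pass we obtain a $(1\pm\epsilon)$-approximation with $\tilde O(n^{1-4/k^2})$ bits, and a constant-factor approximation with $\tilde O(n^{1-2/k+\delta})$ bits for any fixed $\delta>0$. The previous one-pass bound was $\tilde O(n^{2-4/k})$, which is optimal for linear sketches when the entries may have either sign.

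## 1 Introduction

Many data streams record pairs, such as a source and a destination or the two ends of an edge. The frequencies then form a matrix, and its singular values play the role of the coordinates of a frequency vector.

**Definition 1.1.** A *matrix stream* is a sequence of $\mathrm{poly}(n)$ pairs from $[n]\times[n]$. Its *frequency matrix* $A$ has $A_{ij}$ equal to the number of occurrences of $(i,j)$. The $k$-th *moment* of $A$ is
$$M_k(A)=\|A\|_k^k=\sum_i\sigma_i(A)^k,$$
where the $\sigma_i(A)$ are the singular values and $\|A\|_k$ is the Schatten $k$-norm.

For even $k$ we have $M_k(A)=\operatorname{tr}(AA^T)^{k/2}$. This is the size of a cyclic self-join, and for an undirected multigraph it is the number of closed walks of length $k$. A stream that contains only pairs $(i,i)$ has $M_k=F_k$, the frequency moment of Alon, Matias, and Szegedy [1].

**Problem 1.2.** How much space is needed for a $(1\pm\epsilon)$-approximation of $M_k$? Is it more than for $F_k$?

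For $F_k$ with $k>2$, Indyk and Woodruff [11] gave an upper bound of $\tilde O(n^{1-2/k})$. Here and below, $\tilde O$ hides factors polynomial in $\log n$ and $1/\epsilon$, and $k$ is a constant. A lower bound of $\Omega(n^{1-2/k})$ holds for any constant approximation factor and any constant number of passes [7, 10, 13]. Braverman, Katzman, Seidell, and Vorsanger [5] matched it up to a constant factor for $k>3$ and constant $\epsilon$.

The known bounds for matrices and even $k$ are polynomially larger. Li, Nguyen, and Woodruff [16] gave a linear sketch of dimension $O(n^{2-4/k})$ for constant $\epsilon$. Li and Woodruff [18] proved this dimension optimal for real matrices. Braverman, Chestnut, Krauthgamer, Li, Woodruff, and Yang [4] used $k/2$ passes to reach $\tilde O(n^{1-1/(k-1)})$ bits. Li and Woodruff [17] reached $\tilde O(n^{1-2/k})$, but only for matrices with $O(1)$ nonzero entries in every row and column.

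### 1.1 Main Result

Throughout, $k\ge4$ is even, and each algorithm errs with probability at most $1/3$. Our main theorem shows that, given a second pass, an arbitrary frequency matrix is as easy as a diagonal one.

**Theorem 1.3.** There is a two-pass algorithm that outputs a $(1\pm\epsilon)$-approximation of $M_k$ and uses $\tilde O(n^{1-2/k})$ bits.

By the lower bound for $F_k$, the exponent is optimal for every constant number of passes. We also give two one-pass algorithms. To our knowledge, no one-pass algorithm with sublinear space was known for any even $k\ge4$.

**Theorem 1.4.** There is a one-pass algorithm that outputs a $(1\pm\epsilon)$-approximation of $M_k$ and uses $\tilde O(n^{1-4/k^2})$ bits.

**Theorem 1.5.** Let $1/\log n\le\delta\le1$. There is a one-pass algorithm that approximates $\|A\|_k$ within a factor $O(\delta^{-3})$ and uses $\tilde O(n^{1-2/k+\delta})$ bits.

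Both one-pass algorithms are linear sketches. For real matrices, approximation within a factor $\alpha$ needs sketch dimension $n^{2-4/k}/\alpha^4$, up to logarithmic factors [15]. So for constant-factor approximation, nonnegativity reduces the dimension to almost its square root.

Two gaps remain. We do not remove logarithmic factors, as [5] does for vectors. We also do not determine the one-pass exponent for $(1\pm\epsilon)$-approximation, which lies between $1-2/k$ and $1-4/k^2$.

#### Additional results

Our proofs allow deletions and negative entries. Write $|A|$ for the entrywise absolute value of $A$. For any integer matrix given by $\mathrm{poly}(n)$ updates $\pm1$, the algorithms of Theorems 1.3 and 1.4 estimate $M_k(A)$ with additive error $\epsilon M_k(|A|)$.

**Corollary 1.6.** Theorems 1.3 and 1.4 hold, in streams with deletions, for:

1. nonnegative matrices;
2. symmetric diagonally dominant matrices, including graph Laplacians;
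3. matrices with $O(1)$ nonzero entries in each column.

Given a number $S\ge\|A\|_F^2/M_k(|A|)^{2/k}$, the two-pass algorithm needs only $\tilde O(S)$ bits. For a simple graph with $m$ edges and at least $T$ closed walks of length $k$, this is $\tilde O(m/T^{2/k})$.

### 1.2 Roadmap

Section 2 develops a scheme for sampling closed walks, which all three algorithms use. Sections 3, 4 and 5 prove Theorems 1.3, 1.4 and 1.5. Section 6 proves Corollary 1.6. The rest of this section covers related work and the ideas behind the proofs.

### 1.3 Related work

For $F_k$, the dependence on $\epsilon$ in one and two passes is studied in [21]. Sparse matrices that arrive row by row are treated in [4, 6].

Exponents that are not even integers behave differently. For small constant $\epsilon$ they need almost linear space in one pass, even on sparse matrices [17], and [3] extends this to a few passes. Yang [22] proved that linear sketches of general real matrices need dimension $n^{2-o(1)}$ for these exponents.

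Our methods draw on two lines of work. The first is precision sampling, due to Andoni, Krauthgamer, and Onak [2], which rescales coordinates at random and recovers the large ones. We rescale both ends of each entry.

The second is subgraph counting. Kallaugher and Price [14] and Jayaram and Kallaugher [12] combine vertex sampling with edge sampling to count triangles. McGregor and Vorotnikova [20] studied four-cycles. Lüderssen, Neumann, and Peng [19] approximate the number $T$ of four-cycles in a simple graph in three passes and $\tilde O(m/\sqrt T)$ space, using vertex sampling. This is the closest predecessor of our bound for simple graphs when $k=4$. They count cycles with distinct vertices, whereas we count all closed walks.

The new ingredients here are rates chosen separately for each walk, a spectral condition under which any such choice has small variance, and the three choices of rates that give our bounds.

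### 1.4 An Illustrative Example

Let $A$ be the adjacency matrix of a $d$-regular simple graph. Suppose that we know $T=\operatorname{tr}A^k$ roughly, and put $q=T^{-1/k}$. For each position $\ell$ of a closed walk, form a set $V_\ell$ by keeping every vertex with probability $Kq$, where $K$ is a large constant. Store the edges between $V_\ell$ and $V_{\ell+1}$.

On average $K^k$ closed walks survive. Since $T\ge nd^{k/2}$, the expected number of stored edges is $O(ndq^2)=O(n^{1-2/k})$.

The number of survivors is concentrated if no small set of vertices lies on too many walks. This is where nonnegativity enters. The degree $d$ is an eigenvalue, so $d\le1/q$. Two given vertices are therefore joined by at most $q^{1-j}$ walks of length $j$, which is the bound that the variance calculation needs. With signs, the largest eigenvalue can be as small as $\sqrt d$, and the argument fails.

### 1.5 Intuition

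In a general matrix no single rate works. A walk may pass through both heavy and light rows. It may also alternate between a dense block of small entries and a sparse block of large ones.

We therefore give each walk its own rates $q_1,\dots,q_k$, while all walks share the same hash functions. Scale $A$ so that $\|A\|_k\le1$. Two local conditions then control the variance: each $q_\ell$ is at least the squared norm of its row, and each $q_\ell q_{\ell+1}$ is at least the square of the entry between the two positions. When the second condition has slack, the entry is also subsampled.

For two passes, we choose the rates so that one condition is tight at every position. A tight condition means that the vertex is heavy, or touches an entry that is heavy, after random rescaling. The first pass finds all such vertices. The second pass samples entries among them.

In one pass the slack must be paid for in space. We prove that it is moderate for almost all walks. If a constant factor is enough, we can instead split $A$ into a few pieces that have almost no slack.

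## 2 Sampling Closed Walks

### 2.1 Assumptions and Notation

We may assume that $A$ is symmetric, by replacing it with $\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$. This doubles $n$, $M_k(A)$ and $M_k(|A|)$. Then $M_k(A)=\operatorname{tr}A^k$. We also assume $\epsilon\ge1/n$, since otherwise we can store $A$.

The letter $C$ denotes constants that depend only on $k$ and on the degree of the polynomial that bounds the stream length. Positions $\ell$ are taken modulo $k$.

| Symbol | Meaning |
|---|---|
| $N$ | the entrywise absolute value of $A$ |
| $\Vert\cdot\Vert_p$, $\Vert\cdot\Vert_\infty$ | the Schatten $p$-norm and the operator norm |
| $r_i$ | the Euclidean norm of row $i$ |
| $F$ | $\Vert A\Vert_F^2=\sum_i r_i^2$ |
| $x=(x_1,\dots,x_k)$ | a *walk*: a tuple with every $A_{x_\ell x_{\ell+1}}\ne0$ |
| $e_\ell$ | $N_{x_\ell x_{\ell+1}}$, the $\ell$-th entry of the walk |
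| $a(x)$, $w(x)$ | $\prod_\ell A_{x_\ell x_{\ell+1}}$ and the *weight* $\prod_\ell e_\ell$ |

**Assumption 2.1.** We know a power of two $\tau\le\mathrm{poly}(n)$ with $\|N\|_k\le\tau$. We divide $A$ by $\tau$, so that $\|N\|_k\le1$.

Section 2.5 removes this assumption.

**Fact 2.2.** Under Assumption 2.1,
$$\sum_xw(x)\le1,\qquad F\le n^{1-2/k},\qquad \sum_ir_i^k\le1,\qquad\sum_{i,j}N_{ij}\le n.$$
If $0\le B\le N$ entrywise, then $\|B\|_\infty\le\|B\|_k\le1$.

*Proof.* The first sum is $\operatorname{tr}N^k$. The second bound is Hölder's inequality for the singular values of $N$. For the third, Jensen's inequality gives $r_i^k=((N^2)_{ii})^{k/2}\le(N^k)_{ii}$. The fourth sum is $\mathbf 1^TN\mathbf 1\le n\|N\|_\infty$. Finally, $\operatorname{tr}(BB^T)^{k/2}$ is a polynomial in the entries of $B$ with nonnegative coefficients. ∎

We use two sources of randomness, each stored in $\mathrm{polylog}(n)$ bits.

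*Row norms.* Let $G$ be a scaled $n\times O(\log n)$ sign matrix with $O(\log n)$-wise independent entries. Let $\rho_i$ be the norm of row $i$ of $AG$. With probability at least $0.99$,
$$r_i\le\rho_i\le2r_i\quad\text{for all }i$$
(see [9]). We fix a $G$ with this property.

*Hash functions.* For each position $\ell$, take pairwise independent functions $\eta_\ell$ on $[n]$ and $\xi_\ell$ on $[n]^2$. The $2k$ functions are mutually independent. Their values are uniform in $\{1/Q,2/Q,\dots,1\}$, where $Q$ is a sufficiently large polynomial in $n$. Each value $\zeta$ satisfies
$$P(\zeta\le y)\le y,\qquad E(1/\zeta)=O(\log n).\tag{1}$$

### 2.2 Admissible Rates

Section 5 will need different matrices at different positions. So in this subsection, let $N_1,\dots,N_k$ be nonnegative matrices of operator norm at most $1$, and let $e_\ell=N_\ell(x_\ell,x_{\ell+1})$. Elsewhere $N_\ell=N$ unless we say otherwise.

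**Definition 2.3.** Numbers $q_1,\dots,q_k\in(0,4]$ are *admissible rates* for a walk $x$ if, for every $\ell$:

1. row $x_\ell$ of $N_\ell$ and column $x_\ell$ of $N_{\ell-1}$ both have squared norm at most $q_\ell$;
2. $p_\ell:=e_\ell/\sqrt{q_\ell q_{\ell+1}}\le1$.

Given a parameter $K\ge4k$, the walk is *selected* if it passes the $2k$ tests
$$\eta_\ell(x_\ell)\le Kq_\ell,\qquad \xi_\ell(x_\ell,x_{\ell+1})\le Kp_\ell.\tag{2}$$
Let $I(x)$ be the indicator of this event, and let $\pi(x)=E\,I(x)$.

All the numbers $q_\ell$ and $p_\ell$ that we use are at least $n^{-O(1)}$. We take $Q$ so large that each of them is at least $n^2/Q$.

**Lemma 2.4 (Variance Lemma).** Give each walk admissible rates that do not depend on the hash functions. Let $|c(x)|\le w(x)$, and put $Z=\sum_xc(x)I(x)/\pi(x)$. Then
$$E(Z)=\sum_xc(x),\qquad \operatorname{Var}(Z)\le\frac CK\sum_xw(x).$$

*Proof.* The formula for the mean is immediate. Index the $2k$ tests by $j$. For a walk $x$, let $t_j(x)$ be the corresponding $q_\ell$ or $p_\ell$, and let $\pi_j(x)$ be the probability of passing test $j$. Then
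$$1/\pi_j(x)\le1+2/(Kt_j(x)).$$

Say that walks $x$ and $y$ *share* test $j$ if they evaluate its hash function at the same point. By independence,
$$\frac{E(I(x)I(y))}{\pi(x)\pi(y)}=\prod_{j\text{ shared}}\frac1{\max\{\pi_j(x),\pi_j(y)\}}.$$
This ratio is at least $1$, and it is at most $\prod_{j\text{ shared}}(1+2/(Kt_j(x)))$. Expanding the last product gives
$$\operatorname{Var}(Z)\le\sum_xw(x)\sum_{U\ne\emptyset}\Big(\frac2K\Big)^{|U|}\,\frac{\sum_{y\text{ shares }U\text{ with }x}w(y)}{\prod_{j\in U}t_j(x)},\tag{3}$$
where $U$ ranges over sets of tests.

Fix $x$ and $U$. Let $V$ be the set of positions that appear in some test of $U$. A walk $y$ shares $U$ with $x$ exactly when it agrees with $x$ on $V$. The positions in $V$ cut the cycle into arcs. The numerator in (3) is the product over the arcs, from $\ell$ to $\ell'$, of the entries
$$(N_\ell N_{\ell+1}\cdots N_{\ell'-1})(x_\ell,x_{\ell'}).$$

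For an arc of length at least two, this entry is a row of $N_\ell$, times a matrix of operator norm at most $1$, times a column of $N_{\ell'-1}$. By condition 1 it is at most $\sqrt{q_\ell q_{\ell'}}$. For an arc of length one it equals $p_\ell\sqrt{q_\ell q_{\ell+1}}$, and $p_\ell\le1$.

Every position of $V$ starts one arc and ends one arc. Every $\xi$-test in $U$ corresponds to an arc of length one. Hence the numerator is at most
$$\prod_{\ell\in V}q_\ell\prod_{\ell:\ \xi_\ell\text{-test in }U}p_\ell .$$
After dividing by $\prod_{j\in U}t_j(x)$, only some of the factors $q_\ell\le4$ remain. So the fraction in (3) is at most $4^k$. Finally,
$$\sum_{U\neq\emptyset}(2/K)^{|U|}=(1+2/K)^{2k}-1\le8k/K.\qquad∎$$

### 2.3 Observing Entries and Rows

The algorithms recover the data of selected walks with the following lemma. In it, $v_e$ is either an entry of $A$ or a row of $AG$.

**Lemma 2.5.** Let $v_e\in\mathbb R^R$, with $R=O(\log n)$, be $\mathrm{poly}(n)$ vectors that are updated linearly by the stream. Let $\theta_e\in[n^{-O(1)},n^{O(1)}]\cup\{\infty\}$ be thresholds that can be computed from the memory before the pass. Let $0<\gamma\le1$ and $S\ge1$, and suppose that the *cost*
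$$\sum_e\min\{1,\|v_e\|^2/\theta_e^2\}$$
is at most $S$. Then a linear sketch of $\tilde O(S/\gamma^2)$ bits produces, with probability at least $0.999$, a list of at most $4S$ *observed* indices such that:

1. every $e$ with $\|v_e\|\ge\theta_e$ is observed;
2. every observed $e$ has $\|v_e\|\ge\theta_e/2$, and comes with an estimate satisfying $\|\hat v_e-v_e\|\le\gamma\|v_e\|$.

*Proof.* Round each $\theta_e$ down to a power of two $\theta_e'$. Let $z$ be the concatenation of the vectors $v_e/\theta'_e$. At most $4RS$ coordinates of $z$ exceed $1$ in absolute value, and the others have total squared norm at most $4RS$.

CountSketch [8] with $s$ buckets and $O(\log n)$ repetitions estimates all coordinates of $z$ with error $O(\|z'\|/\sqrt s)$, where $z'$ is $z$ without its $s$ largest coordinates. Take $s=CR^2S/\gamma^2$. Then $\|\hat v_e-v_e\|\le\gamma\theta_e/4$ for all $e$.

Declare $e$ observed if $\|\hat v_e\|\ge3\theta_e/4$. Both properties follow. Each observed index contributes at least $1/4$ to the cost, which bounds the length of the list. ∎

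Our thresholds are random, and we bound the expected cost. We take $S$ to be $200$ times that bound. By Markov's inequality, each use of the lemma then fails with probability less than $0.01$.

### 2.4 The Estimator

A *rule* computes admissible rates for each walk from its entries $e_\ell$ and its row norms $\rho_{x_\ell}$. The rule is *stable* if changing these inputs by factors $1\pm\gamma$ changes the rates by factors $1\pm C\gamma$. Our rules are fixed formulas built from products, quotients, maxima and minima, so they are stable.

Call a walk *visible* if, for every $\ell$, the algorithm holds estimates with relative error $\gamma$ of $A_{x_\ell x_{\ell+1}}$ and of $\rho_{x_\ell}$, obtained for position $\ell$. For each visible walk, the algorithm applies the rule and the tests (2) to these estimates. This gives values $\hat a(x)$, $\hat\pi(x)$ and $\hat I(x)$. It outputs
$$\hat Z=\sum_{x\text{ visible}}\hat a(x)\hat I(x)/\hat\pi(x).$$
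It also outputs $\hat Z'$, the same sum with $|\hat a(x)|$ in place of $\hat a(x)$. The walks can be enumerated with $\mathrm{polylog}(n)$ extra bits.

**Lemma 2.6.** Fix a stable rule, and take $K=C\epsilon^{-2}$ and $\gamma=\epsilon/C$ for a large enough $C$. Let $X$ be a fixed set of walks with $\sum_{x\notin X}w(x)\le\gamma$. Suppose that, outside an event of probability $0.05$, all the estimates held are accurate and every selected walk in $X$ is visible. Then with probability at least $0.9$,
$$|\hat Z-\operatorname{tr}A^k|\le\epsilon\qquad\text{and}\qquad|\hat Z'-\operatorname{tr}N^k|\le\epsilon.$$

*Proof.* Let $Z=\sum_xa(x)I(x)/\pi(x)$. By Lemma 2.4 and Chebyshev's inequality, $|Z-\operatorname{tr}A^k|\le\epsilon/2$ with probability at least $0.99$.

Stability gives a constant $C_1$ such that the computed thresholds in (2) are within factors $1\pm C_1\gamma$ of the true ones. Let $I^\pm(x)$ be the indicator of passing (2) with all true thresholds multiplied by $1\pm C_1\gamma$. Then $E\,I^\pm(x)=(1\pm O(\gamma))\pi(x)$. Set $\hat I(x)=0$ for walks that are not visible.

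Outside the exceptional event, every walk has $\hat I(x)\le I^+(x)$. If $x\in X$ and $I^-(x)=1$, then $x$ is selected, hence visible, hence $\hat I(x)=1$. For visible walks, $\hat a/\hat\pi=(1\pm O(\gamma))a/\pi$. Therefore
$$|\hat Z-Z|\le\sum_x\frac{w(x)}{\pi(x)}\Big(O(\gamma)I^+(x)+I^+(x)-I^-(x)+\mathbf 1_{x\notin X}\,I^+(x)\Big).$$
The right side has expectation $O(\gamma)$. So it is at most $\epsilon/2$ with probability at least $0.99$.

The same argument with $w(x)$ in place of $a(x)$ applies to $\hat Z'$. The total failure probability is at most $0.09$. ∎

### 2.5 Removing Assumption 2.1

Suppose that we have an algorithm with the guarantee of Lemma 2.6. Run it with error $\epsilon'=8^{-k}\epsilon$, in parallel for all $O(\log n)$ powers of two $\tau$. Every copy has a fixed memory budget and stops if it exceeds that budget. For each $\tau$, take medians of $O(\log n)$ independent copies, each with its own $G$. With high probability, the results for all $\tau\ge\|N\|_k$ are then correct. Here $N$ denotes the unscaled matrix.

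Choose the largest $\tau$ with $\hat Z'\ge4^{-k}$, and output $\tau^k\hat Z$. If there is no such $\tau$, output $0$.

Suppose that $A\ne0$, and let $\tau^*$ be the smallest power of two with $\tau^*\ge\|N\|_k$. Since $\|N/\tau^*\|_k^k>2^{-k}$, the value $\tau^*$ qualifies. So the chosen $\tau$ is at least $\tau^*$, and its estimates are correct. They give $\|N/\tau\|_k^k\ge4^{-k}-\epsilon'\ge8^{-k}$. The error of the output is thus at most
$$\epsilon'\tau^k\le\epsilon M_k(|A|).$$
For a frequency matrix, $|A|=A$. In the next two sections it therefore suffices to meet the hypotheses of Lemma 2.6.

## 3 Proving Theorem 1.3

### 3.1 The Algorithm

We use the following rule:
$$q_\ell=\rho_{x_\ell}^2\quad(\ell\text{ odd}),\qquad q_\ell=\max\Big\{\rho_{x_\ell}^2,\ \frac{e_{\ell-1}^2}{q_{\ell-1}},\ \frac{e_\ell^2}{q_{\ell+1}}\Big\}\quad(\ell\text{ even}).\tag{4}$$
Since $N_{ij}\le r_i\le\rho_i\le2$, all these rates are at most $4$. Every entry of the walk touches an even position, so the rates are admissible.

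**Algorithm 1 (two passes).**

1. In the first pass, do the following for each position $\ell$.
   - Observe the rows $i$ of $AG$ with thresholds $\sqrt{\eta_\ell(i)/K}$.
   - Observe the entries $A_{ij}$ with thresholds $\sqrt{\eta_\ell(i)\eta_{\ell+1}(j)}/K$.
2. Let $J_\ell$ consist of the rows observed for position $\ell$, the first indices of the entries observed for position $\ell$, and the second indices of the entries observed for position $\ell-1$.
3. In the second pass, do the following for each $\ell$.
   - Compute $\rho_i$ for every $i\in J_\ell$.
   - Observe the entries $A_{ij}$ with $(i,j)\in J_\ell\times J_{\ell+1}$, with thresholds $\xi_\ell(i,j)\sqrt{\eta_\ell(i)\eta_{\ell+1}(j)}/K^2$. All other thresholds are infinite.
4. Output the estimates of Section 2.4.

### 3.2 Correctness of the Algorithm

**Lemma 3.1.** If the three uses of Lemma 2.5 succeed, then every selected walk is visible.

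*Proof.* Let $x$ be selected. We first show that $x_\ell\in J_\ell$ for every $\ell$.

If $q_\ell=\rho_{x_\ell}^2$, then (2) gives $\rho_{x_\ell}\ge\sqrt{\eta_\ell(x_\ell)/K}$, and the row is observed. Otherwise, by (4), we have $q_\ell q_{\ell+1}=e_\ell^2$ or $q_{\ell-1}q_\ell=e_{\ell-1}^2$. In the first case,
$$\eta_\ell(x_\ell)\eta_{\ell+1}(x_{\ell+1})\le K^2e_\ell^2,$$
so the $\ell$-th entry is observed in the first pass. The second case is symmetric.

Next, the tests (2) give
$$\xi_\ell(x_\ell,x_{\ell+1})\sqrt{\eta_\ell(x_\ell)\eta_{\ell+1}(x_{\ell+1})}\le K^2p_\ell\sqrt{q_\ell q_{\ell+1}}=K^2e_\ell.\tag{5}$$
So every entry of the walk is observed in the second pass. ∎

Lemma 2.6 now applies, with $X$ equal to the set of all walks.

### 3.3 Space Complexity

By (1), the expected cost of the first pass is $O(K^2F\log^2n)$. The sets $J_\ell$ therefore have size $\tilde O(F+1)$. There may be about $F^2$ pairs in $J_\ell\times J_{\ell+1}$, and the next lemma shows that few of them are retained.

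**Lemma 3.2.** When the first pass succeeds, the cost of the second pass is at most a random variable of expectation $O(K^4F\log^3n)$.

*Proof.* Fix $\ell$ and a pair $(i,j)$. Condition on $s=\eta_\ell(i)$ and $t=\eta_{\ell+1}(j)$.

The expected number of pairs with $st\le4K^2N_{ij}^2$ is $O(K^2F\log^2n)$, and each contributes at most $1$ to the cost. Any other pair was not observed for position $\ell$ in the first pass, by property 2 of Lemma 2.5.

For such a pair, $i\in J_\ell$ implies the event $W_i$ that at least one of the following holds:

- $s\le4K\rho_i^2$;
- $\eta_{\ell-1}(u)\le4K^2N_{iu}^2/s$ for some $u$;
- $\eta_{\ell+1}(u)\le4K^2N_{iu}^2/s$ for some $u\ne j$.

Pairwise independence and a union bound give
$$P(W_i\mid s,t)\le\min\{1,12K^2\rho_i^2/s\}\le\sqrt{12}\,K\rho_i/\sqrt s.$$
In the same way, $j\in J_{\ell+1}$ implies an event $W'_j$ of conditional probability at most $\sqrt{12}\,K\rho_j/\sqrt t$.

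Given $s$ and $t$, the event $W_i$ depends only on $\eta_{\ell-1}$ and $\eta_{\ell+1}$. The event $W'_j$ depends only on $\eta_\ell$ and $\eta_{\ell+2}$. These four functions are distinct because $k\ge4$, so the two events are conditionally independent.

Since $\min\{1,b^2\}\le b$, a pair in $J_\ell\times J_{\ell+1}$ contributes at most $K^2N_{ij}/(\xi_\ell(i,j)\sqrt{st})$ to the cost. Its expected contribution is thus at most
$$12K^4\rho_iN_{ij}\rho_j\,E\Big(\frac1{\xi_\ell(i,j)\,st}\Big)=O(K^4\rho_iN_{ij}\rho_j\log^3n).$$
Finally,
$$\sum_{i,j}\rho_iN_{ij}\rho_j\le\|N\|_\infty\sum_i\rho_i^2\le4F.\qquad∎$$

Algorithm 1 therefore uses $\tilde O(S)$ bits for any known $S\ge\max\{1,F\}$. By Fact 2.2 we may take $S=n^{1-2/k}$. With Section 2.5, this proves Theorem 1.3.

For every guess $\tau\ge\|N\|_k$, the scaled value of $F$ is at most $\|A\|_F^2/M_k(|A|)^{2/k}$. This proves the refined bound stated after Corollary 1.6. ∎

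## 4 Proving Theorem 1.4

### 4.1 The Rates

In this section we append to $AG$ a column whose entries all equal $n^{-1/k}$, and $\rho_i$ denotes the norm of the extended row. By Fact 2.2,
$$\rho_i\ge\max\{r_i,n^{-1/k}\},\qquad\sum_i\rho_i^k\le C,\qquad\sum_i\rho_i^2\le5n^{1-2/k}.\tag{6}$$

For a walk $x$, put
$$\lambda=\lambda(x)=\min\Big\{1,\ \min_\ell\frac{\rho_{x_\ell}\rho_{x_{\ell+1}}}{e_\ell}\Big\},\qquad q_\ell=\min\Big\{4,\ \frac{\rho_{x_\ell}^2}{\lambda}\Big\}.\tag{7}$$
Since $N_{ij}\le\rho_i$, we have $\lambda\ge n^{-1/k}$.

These rates are admissible. Condition 1 holds because $\lambda\le1$ and $r_i\le1$. If neither $q_\ell$ nor $q_{\ell+1}$ equals $4$, condition 2 follows from the definition of $\lambda$. If one of them equals $4$, it follows from condition 1 for the other.

### 4.2 Almost All Walks Are Balanced

Let $D\ge1$. Call a walk *balanced* if
$$\big(\rho_{x_\ell}\rho_{x_{\ell+1}}/\lambda\big)^{k/2}\le D\,e_\ell\qquad\text{for all }\ell.\tag{8}$$
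In a balanced walk, each entry bounds the rates at its two ends. This lets us choose thresholds without a preliminary pass.

**Lemma 4.1.** The unbalanced walks have total weight at most $CD^{-1/(k-2)}\log n$.

*Proof.* Group the walks by the power of two $\mu\le1$ with $\mu/2<\lambda\le\mu$. There are $O(\log n)$ groups. Fix $\mu$, and define two matrices by keeping some entries of $N$ and replacing the others with zero:

- $B$ keeps the entries with $N_{ij}<D^{-1}(2\rho_i\rho_j/\mu)^{k/2}$;
- $P$ keeps the entries with $\rho_i\rho_j\le\mu N_{ij}$.

Put $v_i=\rho_i^{k/2}$. By (6) and $\|N\|_\infty\le1$,
$$\|B\|_F^2\le D^{-1}(2/\mu)^{k/2}\sum_{i,j}v_iN_{ij}v_j\le CD^{-1}\mu^{-k/2}.\tag{9}$$
The matrix $P$ is symmetric and nonnegative, and
$$\sum_jP_{ij}\rho_j\le\sum_j\frac{\mu N_{ij}^2}{\rho_i}=\frac{\mu r_i^2}{\rho_i}\le\mu\rho_i.$$
The Schur test therefore gives $\|P\|_\infty\le\mu$.

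Every unbalanced walk in the group uses an entry of $B$ at a position where (8) fails. We bound the weight of these walks with Hölder's inequality for Schatten norms.

If $\mu=1$, their weight is at most
$$k\|B\|_k\|N\|_k^{k-1}\le k\|B\|_F\le CD^{-1/2}.$$

If $\mu<1$, then $\lambda<1$. So $\lambda$ is attained at some position $\ell$, and the entry there belongs to $P$. At that position (8) reads $e_\ell^{k/2}\le De_\ell$, which is true. Hence the walk uses an entry of $P$ and an entry of $B$ at two different positions. The total weight of such walks is at most
$$k^2\|P\|_\infty\|B\|_{k/2}\|N\|_k^{k-2}.$$
By interpolation and Fact 2.2,
$$\|B\|_{k/2}\le\|B\|_F^{2/(k-2)}\|B\|_k^{1-2/(k-2)}\le\|B\|_F^{2/(k-2)}.$$
With (9), the weight is at most
$$C\mu^{1-k/(2k-4)}D^{-1/(k-2)}.$$
The exponent of $\mu$ is nonnegative because $k\ge4$. Summing over the groups proves the lemma. ∎

Take $D=(C\gamma^{-1}\log n)^{k-2}$. The set $X$ of balanced walks then satisfies the weight condition of Lemma 2.6.

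### 4.3 The Algorithm and Its Space Complexity

**Algorithm 2 (one pass).** For each position $\ell$:

1. Observe the extended rows $i$ of $AG$ with thresholds $\sqrt{\eta_\ell(i)/(Kn^{1/k})}$.
2. Observe the entries $A_{ij}$ with thresholds
$$\theta=\max\Big\{\frac{(z/K)^{k/2}}{D},\ \frac{\xi_\ell(i,j)\,z}{K^2}\Big\},\qquad\text{where }z=\sqrt{\eta_\ell(i)\eta_{\ell+1}(j)}.$$

Output the estimates of Section 2.4, using the rule (7).

Let $x$ be a selected balanced walk. Its rows are observed, because
$$\eta_\ell(x_\ell)\le Kq_\ell\le Kn^{1/k}\rho_{x_\ell}^2.$$
For its $\ell$-th entry, (2), (7) and (8) give
$$z\le K\sqrt{q_\ell q_{\ell+1}}\le K(De_\ell)^{2/k}.$$
Together with (5), which holds for any rule, this shows $e_\ell\ge\theta$. So the walk is visible, and Lemma 2.6 applies.

It remains to bound the costs. By (1) and (6), the rows have expected cost $\tilde O(n^{1-1/k})$. This is $\tilde O(n^{1-4/k^2})$ because $k\ge4$.

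For an entry, put $b_1=K(DN_{ij})^{2/k}/z$ and $b_2=K^2N_{ij}/(\xi_\ell(i,j)z)$. Its cost is
$$\min\{1,b_1^k,b_2^2\}\le b_1b_2=\frac{K^3D^{2/k}N_{ij}^{1+2/k}}{\xi_\ell(i,j)\,\eta_\ell(i)\,\eta_{\ell+1}(j)}.$$
By (1), the expectation is $\tilde O(N_{ij}^{1+2/k})$. Hölder's inequality and Fact 2.2 give
$$\sum_{i,j}N_{ij}^{1+2/k}\le\Big(\sum_{i,j}N_{ij}\Big)^{1-2/k}F^{2/k}\le n^{(1-2/k)(1+2/k)}=n^{1-4/k^2}.$$
With Section 2.5, this proves Theorem 1.4. ∎

## 5 Proving Theorem 1.5

We again begin under Assumption 2.1. Put $L=2n^{\delta/4}$. Let $\Gamma$ be the set of pairs $(g,h)$ with $g,h\in\{2L^{-j}:0\le j\le C/\delta\}$, and let $\Lambda=|\Gamma|=O(\delta^{-2})$.

### 5.1 Splitting the Matrix

**Lemma 5.1.** We can write $N=\sum_{(g,h)\in\Gamma}P^{g,h}$, where each nonzero entry of $N$ is kept in exactly one piece. In the piece $P^{g,h}$:

1. every row has squared norm at most $2h$;
2. every column has squared norm at most $2g$;
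3. every nonzero entry lies in $(\sqrt{gh}/L,\ \sqrt{gh}\,]$.

*Proof.* Let $u=\sum_{j\ge0}2^{-j}N^j\mathbf 1$. Then $u$ is positive and $Nu\le2u$ entrywise. Put
$$\alpha_{ij}=N_{ij}u_j/u_i,\qquad\beta_{ij}=N_{ij}u_i/u_j.$$
Since $N$ is symmetric,
$$\sum_j\alpha_{ij}\le2,\qquad\sum_i\beta_{ij}\le2,\qquad\alpha_{ij}\beta_{ij}=N_{ij}^2.$$
For a nonzero entry, both $\alpha_{ij}$ and $\beta_{ij}$ therefore lie in $[n^{-O(1)},2]$. Place the entry in the piece with $g/L<\alpha_{ij}\le g$ and $h/L<\beta_{ij}\le h$.

Property 3 is immediate. Row $i$ of the piece has squared norm at most $h\sum_j\alpha_{ij}\le2h$. Column $j$ has squared norm at most $g\sum_i\beta_{ij}\le2g$. ∎

The algorithm does not need to find these pieces. They are used only in the analysis.

### 5.2 The Algorithm and Its Analysis

Take $K=CL\Lambda^k$. Let $\gamma$ be a constant small enough that a product of $k$ observed entries is correct within a factor of $2$.

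**Algorithm 3 (one pass).**

1. For each $\ell$, observe the entries $A_{ij}$ with thresholds $\sqrt{\eta_\ell(i)\eta_{\ell+1}(j)}/(2KL)$.
2. For each $(g,h)\in\Gamma$, put $q_\ell=2h$ for odd $\ell$ and $q_\ell=2g$ for even $\ell$. Say that a walk *survives* if $\eta_\ell(x_\ell)\le Kq_\ell$ for all $\ell$. Let $\pi_{g,h}$ be the probability of this event.
3. Let $Y_{g,h}$ be the total estimated weight of the surviving walks whose entries are all observed, divided by $\pi_{g,h}$. Output $Y=\sum_{(g,h)\in\Gamma}Y_{g,h}$.

By (1), the expected cost is $O(K^2L^2F\log^2n)=\tilde O(n^{1-2/k+\delta})$.

**Lemma 5.2.** With probability at least $0.9$, both of the following hold:

1. $Y\le200\Lambda\|N\|_k^k$;
2. if $\|N\|_k\ge1/2$, then $Y\ge(2\Lambda)^{-k}/4$.

*Proof.* Suppose that the observation succeeds. Then $Y_{g,h}$ is at most twice the weight of all surviving walks, divided by $\pi_{g,h}$. This upper bound has expectation $2\|N\|_k^k$. Summing over $\Gamma$ and applying Markov's inequality gives the first claim.

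For the second claim, the triangle inequality gives a piece $P=P^{g,h}$ with
$$W:=\|P\|_k^k\ge(2\Lambda)^{-k}.$$
Apply Lemma 2.4 with $N_\ell=P$ for odd $\ell$ and $N_\ell=P^T$ for even $\ell$. These matrices have operator norm at most $1$ by Fact 2.2, and their walks have total weight $W$.

By Lemma 5.1, the rates in step 2 are admissible, and $p_\ell\ge1/(2L)$. Thus $Kp_\ell\ge1$, and a walk of $P$ is selected exactly when it survives. The resulting estimator has mean $W$ and variance at most $CW/K\le W^2/400$. So it is at least $W/2$ with probability at least $0.99$.

Each entry of a surviving walk of $P$ satisfies
$$\sqrt{\eta_\ell(x_\ell)\eta_{\ell+1}(x_{\ell+1})}\le2K\sqrt{gh}\le2KLe_\ell,$$
so it is observed. All terms of $Y$ are nonnegative, and hence $Y\ge W/4$. ∎

Run Algorithm 3 for all powers of two $\tau$, taking medians as in Section 2.5. Output the largest $\tau$ with $Y\ge(2\Lambda)^{-k}/4$, or $0$ if there is none.

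Let $N$ now denote the unscaled matrix, and suppose that it is nonzero. By the second claim of Lemma 5.2, the output satisfies $\tau\ge\|N\|_k$. By the first claim,
$$\tau\le2\Lambda(800\Lambda)^{1/k}\|N\|_k=O(\delta^{-3})\,\|N\|_k.$$
This proves Theorem 1.5. ∎

## 6 Proving Corollary 1.6

Sections 2–4 give additive error $\epsilon M_k(|A|)$ for every integer matrix. It suffices to show that $M_k(|A|)\le CM_k(A)$ in each case, and then to rescale $\epsilon$. For nonnegative matrices the two moments are equal.

Suppose that $A$ is symmetric and $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ for all $i$. Let $\Delta$ be its diagonal part. Both $|A|$ and $2\Delta-|A|$ are diagonally dominant, and hence positive semidefinite. Therefore
$$M_k(|A|)\le2^kM_k(\Delta)\le2^kM_k(A),$$
where the last step uses $A_{ii}^k\le(A^k)_{ii}$.

Suppose instead that each column has at most $d$ nonzero entries. The Cauchy–Schwarz inequality gives $|A||A|^T\preceq d\cdot\operatorname{diag}(r_i^2)$. Hence
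$$M_k(|A|)\le d^{k/2}\sum_ir_i^k\le d^{k/2}M_k(A).\qquad∎$$
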